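\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\dd}{\partial\bar{\partial}}
\newcommand{\ep}{\epsilon}
\newcommand{\cone}{\C_{\beta_1}\times\C_{\gamma}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Unstable lines and the maximum principle]{Calabi-Yau metrics with cone singularities along unstable configurations of lines: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of de Borbon and Edwards: an unstable weighted configuration of complex lines through \(0\in\C^2\) carries a local Calabi-Yau metric with cone singularities, whose tangent cone at the origin is a product of two flat cones. We obtain the metric as a limit of smooth metrics of non-negative Ricci curvature and control it by two subharmonic functions. The proof needs neither a gluing ansatz nor a Schauder theory for singular metrics.
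\end{abstract}

\maketitle

\section{Introduction}

K\"ahler-Einstein metrics with cone singularities are well understood along smooth and normal crossing divisors \cite{Donaldson,JMR,CGP,GP}. The first case beyond these is a point where three or more lines meet. There the local geometry depends on a stability condition on the cone angles. This paper concerns the unstable range, in which all the lines but one merge in the tangent cone.

Let \(L_j=\{\ell_j=0\}\), for \(j=1,\ldots,d\) and \(d\geq3\), be distinct lines through the origin of \(\C^2\). Fix \(0<\beta_1\leq\ldots\leq\beta_d<1\), define \(\gamma\) by \(1-\gamma=\sum_{j\geq2}(1-\beta_j)\), and assume that
\begin{equation}\label{eq:angles}
	\sum_{j=2}^d(1-\beta_j)<1-\beta_1, \qquad\text{that is,}\qquad \gamma>\beta_1 .
\end{equation}
We denote by \(\C_\beta\) the flat cone \((\C,|z|^{2\beta-2}i\,dz\wedge d\bar z)\).

\begin{theorem}[de Borbon-Edwards {\cite[Theorem 1.1]{dBE}}]\label{thm:main}
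	If \eqref{eq:angles} holds, then some neighbourhood of \(0\in\C^2\) carries a K\"ahler metric \(\omega_{CY}\) such that:
	\begin{enumerate}
		\item[(a)] \(\omega_{CY}\) has cone angle \(2\pi\beta_j\) along \(L_j\setminus\{0\}\) for every \(j\);
		\item[(b)] \(\det(\omega_{CY})=\prod_{j=1}^d|\ell_j|^{2\beta_j-2}\);
		\item[(c)] the tangent cone of \(\omega_{CY}\) at \(0\) is unique and isometric to \(\cone\).
	\end{enumerate}
\end{theorem}

The three items have the same meaning as in \cite{dBE}. Item (a) is Donaldson's condition \cite{Donaldson}: around each point of \(L_j\setminus\{0\}\) there are holomorphic coordinates with \(L_j=\{z_1=0\}\), such that the matrix of \(\omega_{CY}\) in the coframe \(|z_1|^{\beta_j-1}dz_1,\ dz_2\) is H\"older continuous up to \(L_j\), where it is diagonal and positive definite. Off the lines the metric is smooth and (b) holds pointwise; the metric has a bounded potential, and across the lines (b) holds as an identity of measures. Item (c) refers to pointed Gromov-Hausdorff convergence.

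Inequality \eqref{eq:angles} is the strict reverse of Troyanov's condition \cite{Troyanov}. In the stable range the local models are flat cones, see de Borbon-Spotti \cite{dBS}. The proof of Theorem \ref{thm:main} in \cite{dBE}, the only one we know of, is perturbative. It builds an approximate solution, compares its balls at all scales with a list of model cones, derives a Schauder estimate from the subquadratic harmonic functions on these cones, and applies the implicit function theorem. More recently Karmakar \cite{Karmakar} proved uniqueness of tangent cones for limits of K\"ahler-Einstein log Fano pairs with rational angles, and identified them algebraically under a further hypothesis.

We argue instead by a priori estimates, quoting only classical results about \emph{smooth} metrics. The main idea is as follows. By the Bochner formula, the norms of the multi-valued holomorphic forms
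\[
	\ell_1^{\beta_1-1}d\ell_1 \qquad\text{and}\qquad \Big(\prod_{k\geq2}\ell_k^{\beta_k-1}\Big)d\ell_j \quad (j\geq 2)
\]
are subharmonic for a Ricci-flat metric. The first is easily bounded. Each of the others can be bounded only on a sector which avoids the lines \(L_k\) with \(k\neq1,j\). But where two sectors overlap, the corresponding norms differ by \(O(|x|^{\gamma-\beta_1})\), and \eqref{eq:angles} says precisely that \(|x|^{\gamma-\beta_1}\) is strictly plurisubharmonic. So the norms can be patched into one subharmonic function, and the maximum principle bounds the metric. The mean value inequality for the same functions then gives (a) and (c) together.

Several ingredients have precedents. Smoothing the volume form and using the Chern-Lu inequality are standard \cite{CGP,CDS,JMR}. Lemma \ref{lem:oneline} is a local version of the observation of Datar-Song \cite{DS} that one may treat the components of the divisor one at a time; see \cite{Yao} for another local estimate. Absorbing unbounded errors in the Laplacian of a small power is a device of Guenancia-P\u{a}un \cite{GP}, and patching by maxima goes back to Richberg \cite{Richberg}. Section \ref{sect:holder} follows the Evans-Krylov scheme, adapted to normal crossings in \cite{GP}, and holonomy is used to control mixed terms by Tian \cite{Tian}. What we have not found elsewhere is the subharmonic function of Proposition \ref{prop:laplacian} and its use in an Evans-Krylov argument at the multiple point.

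\subsection*{Outline}
In Section \ref{sect:smooth} we introduce the smooth metrics \(\omega_\ep\). In Section \ref{sect:laplacian} we bound them from both sides and obtain \(\omega_{CY}\) as a limit. In Section \ref{sect:holder} we show that the coefficients of \(\omega_{CY}\) in an explicit coframe converge at a polynomial rate at every point of the lines, including the origin. Section \ref{sect:proof} deduces (a) and (c), and Section \ref{sect:role} reviews the use of \eqref{eq:angles}.

\section{Smooth approximations}\label{sect:smooth}

\subsection{Notation}
Set \(\mu_j=1-\beta_j\), \(L=\bigcup_jL_j\) and
\[
	\delta=\gamma-\beta_1>0 .
\]
We choose linear coordinates \(x=(z,w)\) and normalize the \(\ell_j\) so that \(\ell_1=z\) and \(\ell_j=w-a_jz\) with \(a_j\neq0\) for \(j\geq2\). This changes (b) by a constant factor, which is absorbed by scaling the metric. Let \(B_t=\{|x|<t\}\). For \(0<\ep<1\) put
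\[
	\sigma_j=(|\ell_j|^2+\ep^2)^{1/2},\qquad r=(|x|^2+\ep^2)^{1/2},\qquad P=\prod_{k\geq2}\sigma_k^{-\mu_k}.
\]
Constants \(C\) may change from line to line, but never depend on \(\ep\). Since \(\sum_{k\geq2}\mu_k=1-\gamma\),
\begin{equation}\label{eq:P}
	C^{-1}r^{\gamma-1}\leq P\leq\max_{k\geq2}\sigma_k^{\gamma-1}.
\end{equation}

For a K\"ahler form \(\omega=ig_{a\bar b}dx_a\wedge d\bar x_b\) we write \(\det(\omega)=\det(g_{a\bar b})\) and \(\Delta=g^{a\bar b}\partial_a\partial_{\bar b}\). Norms of differential forms are taken with respect to the metric under discussion. Thus \(|\theta\wedge\theta'|^2=|\theta|^2|\theta'|^2-|\langle\theta,\theta'\rangle|^2\) for \((1,0)\)-forms, and \(|dz\wedge dw|^2=1/\det(\omega)\).

\subsection{The regularized equation}
Besides the Bochner formula and the Laplacian comparison theorem, our estimates use three classical results.

\begin{enumerate}
	\item[(YK)] \emph{Yau \cite{Yau}, Ko\l odziej \cite{Kolodziej}.} If \(f>0\) is a smooth function of average one on \((\CP^2,\omega_{FS})\), there is a smooth K\"ahler form \(\omega_{FS}+i\dd\varphi\) with square \(f\omega_{FS}^2\) and \(\sup\varphi=0\). For any \(p>1\), \(\|\varphi\|_{L^\infty}\) is bounded in terms of \(p\) and \(\|f\|_{L^p}\).
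	\item[(CL)] \emph{The Chern-Lu inequality \cite[Section 7]{JMR}.} If \(\omega\) is a K\"ahler metric on \(\CP^2\) with \(\Ric(\omega)\geq-A\omega_{FS}\), then \(\Delta\log\tr_\omega\omega_{FS}\geq-C(A)\tr_\omega\omega_{FS}\).
	\item[(EK)] \emph{The interior Evans-Krylov and Schauder estimates \cite[Chapter 2]{Siu}, \cite{Wang}.} Let \(\omega\) be a smooth K\"ahler metric on \(B_1\) with \(A^{-1}\omega_{euc}\leq\omega\leq A\omega_{euc}\). Then every derivative of \(\omega\) is bounded on \(B_{1/2}\) in terms of \(A\) and bounds on the derivatives of \(\log\det(\omega)\).
\end{enumerate}

\begin{proposition}\label{prop:smooth}
	There are smooth K\"ahler metrics \(\omega_\ep\) on \(\CP^2\supset\C^2\) which have uniformly bounded potentials on \(B_2\) and satisfy there
	\begin{equation}\label{eq:MA}
		\det(\omega_\ep)=\prod_{j=1}^d\sigma_j^{-2\mu_j},\qquad T:=|dz|^2+|dw|^2\leq C .
	\end{equation}
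\end{proposition}

\begin{proof}
	Regard the \(\ell_j\) as sections of \(\mathcal O(1)\). Choose a smooth Hermitian metric \(\|\cdot\|\) on \(\mathcal O(1)\) and a smooth volume form \(dV\) on \(\CP^2\) such that \(\|\ell_j\|=|\ell_j|\) and \(dV=\omega_{euc}^2\) on \(B_2\), where \(\omega_{euc}=i\dd|x|^2\). Let \(f_\ep=\prod_j(\|\ell_j\|^2+\ep^2)^{-\mu_j}\). Then \(f_\ep\geq C^{-1}\), and \(\|f_\ep\|_{L^p}\leq C\) for a fixed \(1<p<1/\mu_1\). Indeed, the lines meet only at the origin, and near it \(f_\ep\leq|z|^{-2\mu_1}\sum_{k\geq2}|\ell_k|^{2\gamma-2}\) by \eqref{eq:P}. By (YK) we can solve \(\omega_\ep^2=f_\ep dV\) with
	\[
		\omega_\ep=t_\ep(\omega_{FS}+i\dd\varphi_\ep),\qquad C^{-1}\leq t_\ep\leq C,\qquad|\varphi_\ep|\leq C .
	\]
	Both \(\log\|\ell_j\|^2\) and \(\log\ep^2\) are \(C\omega_{FS}\)-plurisubharmonic, hence so is \(\log(\|\ell_j\|^2+\ep^2)\). Therefore \(\Ric(\omega_\ep)\geq-C\omega_{FS}\). By (CL), the function \(S=\tr_{\omega_\ep}\omega_{FS}\) satisfies \(\Delta(\log S-K\varphi_\ep)\geq S-C\) for a large constant \(K\). The maximum principle gives \(S\leq C\), and so \(T\leq C\) on \(B_2\).
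\end{proof}

\subsection{The Bochner formula}
A nowhere vanishing holomorphic \(1\)-form \(\theta\) on a K\"ahler manifold satisfies
\begin{equation}\label{eq:bochner}
	\Delta|\theta|^2=|\nabla\theta|^2+\Ric(\theta,\bar\theta),\qquad
	\Delta\log|\theta|^2\geq\frac{\Ric(\theta,\bar\theta)}{|\theta|^2}.
\end{equation}
By \eqref{eq:MA}, on \(B_2\) we have
\begin{equation}\label{eq:ricci}
	\Ric(\omega_\ep)=\sum_{k=1}^d\kappa_k\,i\,d\ell_k\wedge d\bar\ell_k\geq0,\qquad\kappa_k=\mu_k\ep^2\sigma_k^{-4}.
\end{equation}

\begin{lemma}\label{lem:bochner}
	Let \(\theta\) be a nowhere vanishing holomorphic \(1\)-form on an open subset of \(B_2\), and let \(I\subset\{1,\ldots,d\}\). With respect to \(\omega_\ep\),
	\[
		\Delta\log\Big(|\theta|^2\prod_{k\in I}\sigma_k^{-2\mu_k}\Big)\geq-\sum_{k\in I}\kappa_k\frac{|\theta\wedge d\ell_k|^2}{|\theta|^2}.
	\]
\end{lemma}

\begin{proof}
	Equations \eqref{eq:bochner} and \eqref{eq:ricci} give \(\Delta\log|\theta|^2\geq\sum_{k\in I}\kappa_k|\langle\theta,d\ell_k\rangle|^2/|\theta|^2\). Subtract \(\Delta\log\sigma_k^{2\mu_k}=\kappa_k|d\ell_k|^2\) for each \(k\in I\).
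\end{proof}

\section{Laplacian estimate}\label{sect:laplacian}

In this section norms and Laplacians are those of \(\omega_\ep\). Since the lines are distinct, we can fix \(0<c<1\), independent of \(\ep\), such that at each point at most one of \(\sigma_2,\ldots,\sigma_d\) is less than \(2cr\). For \(j\geq2\) we define
\[
	U_j=\{\sigma_k\geq cr\ \text{ for all }k\neq1,j\},\qquad N_j=P\,|d\ell_j| .
\]
The closed sets \(U_2,\ldots,U_d\) cover \(\C^2\). The goal of this section is the following.

\begin{proposition}\label{prop:laplacian}
	There is a Lipschitz \(\omega_\ep\)-subharmonic function \(v\leq C\) on \(B_1\) such that
	\begin{equation}\label{eq:v}
		N_j\leq v\leq N_j+Cr^\delta\qquad\text{on }U_j\cap B_1 .
	\end{equation}
	On \(U_j\cap B_1\) the metric \(\omega_\ep\) is uniformly equivalent to
	\begin{equation}\label{eq:model}
		\sigma_1^{-2\mu_1}\,i\,dz\wedge d\bar z+P^2\,i\,d\ell_j\wedge d\bar\ell_j .
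	\end{equation}
\end{proposition}

\subsection{One line at a time}

\begin{lemma}\label{lem:oneline}
	For \(j=1,\ldots,d\), the function \(Q_j=\sigma_j^{-2\mu_j}|d\ell_j|^2\) is subharmonic on \(B_2\), and \(Q_j\leq C\) on \(\overline{B}_1\).
\end{lemma}

\begin{proof}
	Lemma \ref{lem:bochner} with \(\theta=d\ell_j\) and \(I=\{j\}\) gives \(\Delta\log Q_j\geq0\), so \(Q_j\) is subharmonic. Let \(\zeta=4-|x|^2\). Direct computation gives \(\Delta\sigma_j^{2\beta_j}\geq\beta_j^2Q_j\) and \(\Delta\log\zeta\geq-4T\zeta^{-2}\). The function
	\[
		\log(\zeta^2Q_j)+\sigma_j^{2\beta_j}
	\]
	attains its maximum inside \(B_2\), and there \(\beta_j^2\zeta^2Q_j\leq8T\leq C\). As \(\sigma_j\) is bounded, it follows that \(\zeta^2Q_j\leq C\) on all of \(B_2\).
\end{proof}

The case \(j=1\) shows that
\begin{equation}\label{eq:dz}
	|dz|\leq Cr^{1-\beta_1}\qquad\text{on }\overline B_1 .
\end{equation}

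\subsection{The colliding lines}

\begin{proof}[Proof of Proposition \ref{prop:laplacian}]
	We work on \(\overline B_1\). For constants \(K\) and \(K'\), to be chosen in this order, set
	\[
		F_j=N_j-Kr^{\delta-2}\sigma_j^2+K'r^\delta,\qquad v(x)=\max\{F_j(x):\ x\in U_j\}.
	\]

	\emph{Step 1: the pieces match.} At a boundary point of \(U_j\) we have \(\sigma_k=cr\) for some \(k\neq1,j\). All the others among \(\sigma_2,\ldots,\sigma_d\), including \(\sigma_j\), are then at least \(2cr\). So the point is interior to \(U_k\), and \(P\leq Cr^{\gamma-1}\) there. Since \(d\ell_j-d\ell_k=(a_k-a_j)dz\), Equation \eqref{eq:dz} gives \(|N_j-N_k|\leq CP|dz|\leq Cr^\delta\). Hence
	\[
		F_k-F_j\geq(3c^2K-C)\,r^\delta>0
	\]
	once \(K\) is large. It follows that, near any point \(x\), the function \(v\) is the maximum of those \(F_j\) for which \(x\) is interior to \(U_j\). In particular \(v\) is Lipschitz.

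	\emph{Step 2: each piece is subharmonic.} Apply Lemma \ref{lem:bochner} with \(\theta=d\ell_j\) and \(I=\{2,\ldots,d\}\). The term \(k=j\) vanishes, and \(|d\ell_j\wedge d\ell_k|\leq C|d\ell_j||dz|\). Using also \(|d\ell_j||dz|\leq CT\), we get
	\[
		\Delta N_j\geq N_j\,\Delta\log N_j\geq-CN_j|dz|^2\sum_{k\neq1,j}\kappa_k\geq-C\,T\,P\,|dz|\sum_{k\neq1,j}\kappa_k .
	\]
	On \(U_j\) these \(\kappa_k\) are at most \(C\ep^2r^{-4}\). Moreover \(P\leq\ep^{\gamma-1}\) by \eqref{eq:P}. Together with \eqref{eq:dz} and \(\ep\leq r\), this gives
	\[
		\Delta N_j\geq-C\ep^{1+\gamma}r^{-3-\beta_1}T\geq-Cr^{\delta-2}T\qquad\text{on }U_j .
	\]
	The function \(r^{\delta-2}\sigma_j^2\) is smooth and homogeneous of degree \(\delta\) in \((x,\ep)\neq0\), so \(|\Delta(r^{\delta-2}\sigma_j^2)|\leq Cr^{\delta-2}T\). On the other hand \(i\dd r^\delta\geq(\delta/2)^2r^{\delta-2}\omega_{euc}\), because \(0<\delta<2\), and therefore
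	\[
		\Delta r^\delta\geq(\delta/2)^2r^{\delta-2}T .
	\]
	For \(K'\) large we conclude that \(\Delta F_j\geq0\) on \(U_j\), and also that \(F_j\geq N_j\). By Step 1, \(v\) is subharmonic.

	\emph{Step 3: conclusion.} On \(U_j\cap U_k\) with \(j\neq k\), all of \(\sigma_2,\ldots,\sigma_d\) are at least \(cr\), so \(|N_j-N_k|\leq Cr^\delta\) as in Step 1. This proves \eqref{eq:v}. On \(U_j\cap\partial B_1\) we have \(N_j^2\leq CQ_j\leq C\) by Lemma \ref{lem:oneline}. Thus \(v\leq C\) on \(\partial B_1\), and hence on \(B_1\) by the maximum principle.

	On \(U_j\cap B_1\), the Gram matrix of the coframe \(\sigma_1^{-\mu_1}dz,\ P\,d\ell_j\) has trace \(Q_1+N_j^2\leq C\). Its determinant is one by \eqref{eq:MA}. So its eigenvalues lie in \([C^{-1},C]\), which is the last assertion.
\end{proof}

\subsection{Passing to the limit}
By Proposition \ref{prop:laplacian} and (EK), along some sequence \(\ep\to0\) the metrics \(\omega_\ep\) converge smoothly on compact subsets of \(B_1\setminus L\) to a K\"ahler metric \(\omega_{CY}\). By \eqref{eq:MA} it satisfies item (b) of Theorem \ref{thm:main} off \(L\). We may assume that the potentials converge in \(L^1\) to a bounded plurisubharmonic function \(u\), so that \(\omega_{CY}=i\dd u\). The Monge-Amp\`ere measure of such a function puts no mass on \(L\) \cite{BT}, so (b) also holds on \(B_1\) in the sense of measures. From now on \(\ep\) runs through this sequence.

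\section{H\"older estimate}\label{sect:holder}

\subsection{Adapted coframes}
We treat all points \(p\in L\cap B_1\) at once. To \(p\) we attach holomorphic coordinates \(z_1,z_2\) centred at \(p\), exponents \(b_1,b_2\), a coframe \(\eta_1,\eta_2\) defined off \(L\), and two functions \(v_1,v_2\) depending on \(\ep\). In both of the cases below \(\eta_1=|z_1|^{b_1-1}dz_1\).

\begin{itemize}
	\item If \(p=0\), we take
	\[
		(z_1,z_2)=(z,w),\qquad(b_1,b_2)=(\beta_1,\gamma),\qquad(v_1,v_2)=(Q_1,v^2).
	\]
	Let \(P_0\) and \(U_j^0\) be defined like \(P\) and \(U_j\), with \(\ep=0\). Note that \(U_j^0\subset U_j\), because \(c<1\). At a point \(x\) we set \(\eta_2=P_0\,d\ell_j\), where \(j\geq2\) is the least index with \(x\in U^0_j\). The discontinuity of \(\eta_2\) will do no harm.

	\item If \(p\in L_j\setminus\{0\}\), we take \(z_1=\ell_j\) and choose \(z_2\) so that \(dz_1\wedge dz_2\) is a branch of \(\prod_{k\neq j}\ell_k^{-\mu_k}dz\wedge dw\). We set
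	\[
		\eta_2=dz_2,\qquad(b_1,b_2)=(\beta_j,1),\qquad(v_1,v_2)=(Q_j,|dz_2|^2_{\omega_\ep}).
	\]
\end{itemize}

Constants may now depend on \(p\). Write
\[
	\rho=\max\{|z_1|^{b_1},|z_2|^{b_2}\},\qquad D_R=\{\rho<R\},
\]
and let \(q_i=|\eta_i|^2\) and \(m=\langle\eta_1,\eta_2\rangle\), computed with \(\omega_{CY}\). Near \(p\) the functions \(v_i\) are \(\omega_\ep\)-subharmonic and uniformly bounded. This follows from Lemma \ref{lem:oneline} and Proposition \ref{prop:laplacian}, and for \(|dz_2|^2_{\omega_\ep}\) from \eqref{eq:MA}, \eqref{eq:bochner} and \eqref{eq:ricci}. Off \(L\) we have
\begin{equation}\label{eq:vq}
	q_i\leq\liminf_{\ep\to0}v_i\leq\limsup_{\ep\to0}v_i\leq q_i+C\rho^\delta .
\end{equation}
Indeed \(v_i\to q_i\), except when \(p=0\) and \(i=2\), where we use \eqref{eq:v} and \(|x|\leq2\rho\). The Calabi-Yau equation reads
\begin{equation}\label{eq:det}
	q_1q_2=1+|m|^2 .
\end{equation}
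In particular \(C^{-1}\leq q_i\leq C\). We will prove the following.

\begin{proposition}\label{prop:holder}
	There are positive constants \(c_1,c_2,\alpha,R_0,C\), with \(c_1c_2=1\), such that
	\[
		|q_1-c_1|+|q_2-c_2|+|m|\leq C\rho^\alpha\qquad\text{on }D_{R_0}\setminus L .
	\]
	If \(p\neq0\), the same \(\alpha,R_0,C\) serve for all \(p'\in L\) close to \(p\), with coordinates \(z_1,\ z_2-z_2(p')\).
\end{proposition}

The integrals involving \(\omega_{CY}\) will be taken over the regions
\[
	A_R=\{R/4<|z_1|^{b_1},|z_2|^{b_2}<R\},\qquad A_R'=\{R/3<|z_1|^{b_1},|z_2|^{b_2}<R/2\}.
\]
For small \(R\) the closure of \(A_R\) is disjoint from \(L\), and on \(A_R\) the metric \(\omega_{CY}\) is uniformly equivalent to \(\C_{b_1}\times\C_{b_2}\). So both regions have volume comparable to \(R^4\). This is clear if \(p\neq0\). If \(p=0\), then \(\sup_{A_R}|z/w|\to0\) as \(R\to0\), because \(\gamma>\beta_1\). Hence \(A_R\subset U_2^0\), and there \(\eta_2=P_0\,dw-a_2P_0\,dz\), with \(P_0\) comparable to \(|w|^{\gamma-1}\) and \(P_0|dz|=O(|w|^\delta)\).

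\subsection{The mean value inequality}
We first compare the sets \(D_R\) with the geodesic balls \(B_\ep(x,t)\) of \(\omega_\ep\).

\begin{lemma}\label{lem:balls}
	There are \(C_0,\Lambda>1\) such that, if \(R\) is small and \(\ep<R^{1/b_1}\), then \(D_R\subset B_\ep(x,C_0R)\Subset D_{\Lambda R}\) for every \(x\in D_R\).
\end{lemma}

\begin{proof}
	It suffices to show that every point of \(D_R\) lies within distance \(CR\) of \(p\), and that \(|d\rho|_{\omega_\ep}\leq C\) where \(\rho\geq R\). If \(p\neq0\), the bounds on \(v_1,v_2\) and \eqref{eq:MA} show that \(\omega_\ep\) is uniformly equivalent near \(p\) to \((|z_1|^2+\ep^2)^{b_1-1}i\,dz_1\wedge d\bar z_1+i\,dz_2\wedge d\bar z_2\), and both claims follow.

	Let \(p=0\), and call a segment vertical if \(z\) is constant on it. By \eqref{eq:model} and the inequality \(P\leq\sum_{k\geq2}|w-a_kz|^{\gamma-1}\),
	\begin{equation}\label{eq:vertical}
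		\text{a vertical segment of Euclidean length \(l\) has length at most \(Cl^\gamma\).}
	\end{equation}
	On the axis \(\{w=0\}\) we have \(P\leq C|z|^{\gamma-1}\leq C|z|^{\beta_1-1}\), so the segment from \((z,0)\) to \(0\) has length at most \(C|z|^{\beta_1}\). This proves the first claim.

	Where \(\rho=|z|^{\beta_1}\geq R\) we have \(\sigma_1\leq2|z|\), so \(|d\rho|^2\leq CQ_1\leq C\). Where \(\rho=|w|^\gamma\geq R\) we have \(|z|,\ep\leq|w|\), so \(r\leq2|w|\). On \(U_j\), Equations \eqref{eq:P} and \eqref{eq:dz} give \(|dw|\leq N_j/P+C|dz|\leq Cr^{1-\gamma}\). So again \(|d\rho|\leq C\).
\end{proof}

We recall a standard consequence of Laplacian comparison. If \(\Ric\geq0\) on a ball \(B(x,t)\) in a complete Riemannian four-manifold, and \(f\geq0\) is Lipschitz and superharmonic on this ball, then
\begin{equation}\label{eq:mvi}
	\int_{B(x,t)}f\leq\frac{\pi^2}{2}\,t^4f(x).
\end{equation}
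To see this, let \(s=\dist(x,\cdot)\) and \(G=(s^{-1}-st^{-2})^2\). The function \(G\) decreases with \(s\) and vanishes to second order at \(s=t\). The distributional inequality \(\Delta_gs\leq3/s\) for the Laplace-Beltrami operator \cite[Chapter I]{SY} gives \(\Delta_gG\geq8t^{-4}-4\pi^2\delta_x\), where \(\delta_x\) is the Dirac mass. Now \eqref{eq:mvi} follows from \(\int f\Delta_gG=\int G\Delta_gf\leq0\).

Fix a small \(R_0\) and consider the radii \(R=\Lambda^{-n}R_0\), \(n\geq0\). After passing to a subsequence, which does not change \(\omega_{CY}\), the limits
\[
	M_i(R)=\lim_{\ep\to0}\ \sup_{D_R}v_i
\]
exist for all these radii. They are non-decreasing in \(R\), and \(C^{-1}\leq q_i\leq M_i(R)\leq C\) on \(D_R\setminus L\) by \eqref{eq:vq}. The quantity that will decay is
\[
	E(R)=M_1(R)M_2(R)-1 ,
\]
which is non-negative by \eqref{eq:det}. In the next two lemmas \(R=\Lambda^{-n}R_0\) with \(n\geq1\), and
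\[
	H=\sum_{i=1}^2\big(M_i(\Lambda R)-q_i\big)\geq0\qquad\text{on }A_R .
\]

\begin{lemma}\label{lem:harnack}
	\(\displaystyle\int_{A_R}H\leq CR^4\big(E(\Lambda R)-E(R)+R^\delta\big)\).
\end{lemma}

\begin{proof}
	By \eqref{eq:ricci} and Lemma \ref{lem:balls}, we can apply \eqref{eq:mvi} to \(f=\sup_{D_{\Lambda R}}v_i-v_i\) on \(B_\ep(x,C_0R)\supset A_R\), for any \(x\in D_R\). Taking the infimum over \(x\) gives
	\[
		\int_{A_R}\Big(\sup_{D_{\Lambda R}}v_i-v_i\Big)\omega_\ep^2\leq CR^4\Big(\sup_{D_{\Lambda R}}v_i-\sup_{D_R}v_i\Big).
	\]
	Let \(\ep\to0\). By Fatou's lemma and \eqref{eq:vq},
	\[
		\int_{A_R}\big(M_i(\Lambda R)-q_i\big)\leq CR^4\big(M_i(\Lambda R)-M_i(R)+R^\delta\big).
	\]
	Finally \(M_i(\Lambda R)-M_i(R)\leq C(E(\Lambda R)-E(R))\), because \(M_1\) and \(M_2\) are non-decreasing and at least \(C^{-1}\).
\end{proof}

\subsection{Holonomy}
The off-diagonal term \(m\) is controlled by the diagonal ones, because \(b_1\) is not an integer.

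\begin{lemma}\label{lem:holonomy}
	\(\displaystyle\int_{A_R'}|m|^2\leq C\int_{A_R}H\).
\end{lemma}

\begin{proof}
	On \(A_R\) the forms \(\eta_i\) agree, up to factors of modulus one, with multi-valued holomorphic forms \(\theta_i\). These are \(\theta_1=z_1^{b_1-1}dz_1\), and \(\theta_2=\prod_{k\geq2}\ell_k^{-\mu_k}d\ell_2\) if \(p=0\) or \(\theta_2=dz_2\) if \(p\neq0\). Let \(\tilde m=\langle\theta_1,\theta_2\rangle\). Then \(|\tilde m|=|m|\), and \(|d\tilde m|\) is single-valued. Since \(\omega_{CY}\) is Ricci-flat and the \(|\theta_i|\) are bounded, \eqref{eq:bochner} gives
	\[
		|d\tilde m|^2\leq C\big(|\nabla\theta_1|^2+|\nabla\theta_2|^2\big)=-C\Delta H .
	\]

	Consider a circle \(t\mapsto(e^{it}z_1,z_2)\) in \(A'_R\). Its speed is at most \(CR\). Continuation around it multiplies \(\theta_1\) by \(e^{2\pi ib_1}\neq1\). It leaves \(\theta_2\) unchanged; for \(p=0\) this is because \(|a_kz|<|w|\) on \(A_R\). Therefore
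	\[
		|e^{2\pi ib_1}-1|^2\,|m(z_1,z_2)|^2\leq CR^2\int_0^{2\pi}|d\tilde m|^2(e^{it}z_1,z_2)\,dt .
	\]
	We integrate this over \(A_R'\), where the volume form is comparable to a rotation invariant one. By scaling in \(\C_{b_1}\times\C_{b_2}\), there is a cut-off function \(\chi\geq0\), compactly supported in \(A_R\) and equal to one on \(A_R'\), with \(|i\dd\chi|\leq CR^{-2}\). Thus
	\[
		\int_{A_R'}|m|^2\leq CR^2\int\chi\,|d\tilde m|^2\leq-CR^2\int H\Delta\chi\leq C\int_{A_R}H. \qedhere
	\]
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
	By \eqref{eq:det}, at every point of \(A_R'\) we have
	\[
		E(\Lambda R)=M_1(\Lambda R)M_2(\Lambda R)-q_1q_2+|m|^2\leq CH+|m|^2 .
	\]
	Averaging over \(A_R'\) and using Lemmas \ref{lem:harnack} and \ref{lem:holonomy}, we find a constant \(C_1>1\) with \(E(\Lambda R)\leq C_1(E(\Lambda R)-E(R)+R^\delta)\). That is,
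	\[
		E(R)\leq(1-C_1^{-1})\,E(\Lambda R)+R^\delta .
	\]
	Choose \(0<\alpha<\delta/2\) with \(\Lambda^{-2\alpha}>1-C_1^{-1}\). Iterating gives \(E(R)\leq CR^{2\alpha}\) for all \(R=\Lambda^{-n}R_0\).

	Let \(c_i=\lim_{R\to0}M_i(R)\), so that \(c_1c_2=1\). On \(D_R\setminus L\) we have
	\[
		q_1\leq M_1(R)=\frac{1+E(R)}{M_2(R)}\leq c_1(1+E(R)),
	\]
	and likewise \(q_2\leq c_2(1+E(R))\). Equation \eqref{eq:det} then gives \(q_i\geq c_i/(1+E(R))\) and \(|m|^2\leq E(R)\). This proves the estimate. If \(p\neq0\), moving the centre to a nearby \(p'\in L\) changes neither the \(\eta_i\) nor the \(v_i\), and all the bounds above hold with the same constants.
\end{proof}

\section{Cone angles and tangent cone}\label{sect:proof}

\subsection{Proof of item (a)}
Let \(p\in L_j\cap B_1\) with \(p\neq0\). We work in a small neighbourhood of \(p\) and measure distances and gradients in \(\C_{\beta_j}\times\C\). Let \(\Gamma\) be the Gram matrix of \(\eta_1,\eta_2\). The matrix of \(\omega_{CY}\) in this coframe is the inverse transpose of \(\Gamma\), so it suffices to consider \(\Gamma\). By Proposition \ref{prop:holder}, it extends to each \(p'\in L_j\) as a positive diagonal matrix, with
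\begin{equation}\label{eq:pointwise}
	|\Gamma(x)-\Gamma(p')|\leq C\dist(x,p')^\alpha .
\end{equation}

Let \(x\notin L_j\) and \(s=\dist(x,L_j)\). On the ball of radius \(s/C\) about \(x\), the functions \(z_1^{\beta_j}/\beta_j\) and \(z_2\) are coordinates in which \(\omega_{CY}\) is uniformly Euclidean and has determinant one. The differential of the first is \(\eta_1\) times a factor of modulus one and gradient \(O(1/s)\). By (EK) and scaling, \(|\nabla\Gamma|\leq C/s\) on the ball of half the radius.

Now let \(t=\dist(x,y)\). If \(t\leq s^2\), then \(|\Gamma(x)-\Gamma(y)|\leq Ct/s\leq Ct^{1/2}\). If \(t>s^2\), then \(x\) and \(y\) lie within \(2t^{1/2}\) of a common point of \(L_j\), and \eqref{eq:pointwise} gives \(|\Gamma(x)-\Gamma(y)|\leq Ct^{\alpha/2}\). So \(\Gamma\) is H\"older continuous, which proves (a).

\begin{remark}
	Item (a) can also be stated in terms of the potential. The function \(u\) is bounded, and its Laplacian in \(\C_{\beta_j}\times\C\) is H\"older continuous. Since \(L_j\) has zero capacity, \(u\) solves this Poisson equation weakly, so it is H\"older continuous by De Giorgi-Nash-Moser. The interior estimates of \cite[Section 4.2]{Donaldson} then place it in Donaldson's space \(C^{2,\alpha',\beta_j}\) near \(p\), for some \(\alpha'>0\).
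\end{remark}

\subsection{Proof of item (c)}
Take \(p=0\). The length bounds in the proof of Lemma \ref{lem:balls} hold also for \(\omega_{CY}\), and vertical segments can be perturbed to avoid \(L\). So every point of \(D_R\setminus L\) is joined to the origin, through the complement of \(L\), by a path of length at most \(CR\). Together with (a) and \(\omega_{CY}\geq C^{-1}\omega_{euc}\), this shows that the distance of \((B_1\setminus L,\omega_{CY})\) extends to a distance on \(B_1\) which induces the usual topology.

Let \(\Phi_\lambda(z,w)=(\lambda^{1/\beta_1}z,\lambda^{1/\gamma}w)\) and \(\hat\omega_\lambda=\lambda^{-2}\Phi_\lambda^*\omega_{CY}\). The metric
\[
	\hat\omega_0=c_2|z|^{2\beta_1-2}\,i\,dz\wedge d\bar z+c_1|w|^{2\gamma-2}\,i\,dw\wedge d\bar w
\]
is isometric to \(\cone\). We show that the associated distances satisfy \(\dist_\lambda\to\dist_0\) uniformly on bounded sets as \(\lambda\to0\), which implies (c). By continuity it is enough to consider points off \(\Phi_\lambda^{-1}(L)\).

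Put \(\tau=\lambda^{1/\beta_1-1/\gamma}\), which tends to zero with \(\lambda\). By Proposition \ref{prop:holder}, on a bounded set \(\hat\omega_\lambda\) lies within a factor \(1+O(\lambda^\alpha)\) of
\[
	c_2|z|^{2\beta_1-2}\,i\,dz\wedge d\bar z+c_1\prod_{k\geq2}|w-\tau a_kz|^{-2\mu_k}\,i\,(dw-\tau a_jdz)\wedge\overline{(dw-\tau a_jdz)},
\]
where the index \(j\) depends on the point. Fix a small \(l>0\). Let \(\hat\omega_0^l\) be obtained from \(\hat\omega_0\) by replacing \(|w|\) with \(\max\{|w|,l\}\). The product over \(k\) is at least \((|w|+C\tau)^{2\gamma-2}\), and it converges uniformly to \(|w|^{2\gamma-2}\) on \(\{|w|\geq l\}\). Hence, uniformly on bounded sets as \(\lambda\to0\),
\begin{equation}\label{eq:compare}
	\hat\omega_\lambda\geq(1-o(1))\,\hat\omega_0^l\ \text{ everywhere},\qquad
	\hat\omega_\lambda\leq(1+o(1))\,\hat\omega_0\ \text{ on }\{|w|\geq l\}.
\end{equation}

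In \(\C_\gamma\), the disc \(\{|w|\leq l\}\) has diameter and circumference \(O(l^\gamma)\). So replacing \(\hat\omega_0\) by \(\hat\omega_0^l\) shortens distances by at most \(Cl^\gamma\). The first inequality in \eqref{eq:compare} then gives
\[
	\dist_\lambda\geq\dist_0-Cl^\gamma-o(1).
\]
Here we apply it on a much larger bounded set, where it also shows that paths leaving that set are too long to matter.

For the opposite bound, move the two points vertically into \(\{|w|\geq l\}\). This costs at most \(Cl^\gamma\) in either metric, since \eqref{eq:vertical} is invariant under our rescaling. The new points are joined inside \(\{|w|\geq l,\ z\neq0\}\) by a path whose \(\hat\omega_0\)-length exceeds their \(\hat\omega_0\)-distance by at most \(Cl^\gamma\). The second inequality in \eqref{eq:compare} gives
\[
	\dist_\lambda\leq\dist_0+Cl^\gamma+o(1).
\]
Letting first \(\lambda\to0\) and then \(l\to0\) completes the proof of Theorem \ref{thm:main}. \qed

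\section{The role of instability}\label{sect:role}

The hypothesis \(\delta>0\) plays two main roles. Analytically, it makes the mismatch \(r^\delta\) between the sectors a strictly plurisubharmonic function, small at the origin. This is what permits the patching in Proposition \ref{prop:laplacian} and makes the errors in the iteration summable. Geometrically, it forces \(L_2,\ldots,L_d\) to approach \(\{w=0\}\) under the dilations \(\Phi_\lambda\), so that the circles in Lemma \ref{lem:holonomy} link \(L_1\) and no other line. Both properties fail in the semistable case \(\delta=0\), which our argument does not cover.

\end{document}
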